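\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Parity}{\mathrm{Parity}}
\newcommand{\Comb}{\mathrm{Comb}}
\newcommand{\Sdet}{S_{\mathrm{det}}}

\begin{document}

\title{Separating parity automata and starred universal trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Colcombet and Fijalkow proved that the smallest universal trees, separating safety automata and universal graphs for parity games have the same size.
We extend this equality to separating automata with a parity condition of any index $k$, safety being the case $k=0$.
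We then determine the leading term in the exponent of the common size, for every $k$, and attain it with deterministic automata.
For games with $n$ vertices and $n$ odd priorities, halving the number of priorities takes $n^{(1+o(1))\ln n/\ln\ln n}$ states, and polynomially many states suffice exactly when at most $n^{1-\Omega(1)}$ priorities are removed.
The main tool is a notion of universal tree in which some nodes can be used repeatedly.
\end{abstract}

\section{Separating automata beyond safety}

Boja\'nczyk and Czerwi\'nski~\cite{BC18} observed that the quasipolynomial algorithm of Calude, Jain, Khoussainov, Li, and Stephan~\cite{CJKLS17} turns a parity game into a safety game by a product with a separating automaton.
Czerwi\'nski, Daviaud, Fijalkow, Jurdzi\'nski, Lazi\'c, and Parys~\cite{CDFJLP19} proved that the smallest such automaton has the size of the smallest universal tree, and that the trees of Jurdzi\'nski and Lazi\'c~\cite{JL17} are optimal up to a polynomial factor.
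Colcombet and Fijalkow~\cite[Theorem~1]{CF18} added universal graphs to this equality.
Their equivalence between automata and graphs was later extended to other positional objectives~\cite{CF19,CFGO22}, still for safety automata.

A safety automaton removes all the priorities of a game.
One can ask for less, namely that $h$ odd priorities be reduced to $k$.
Lehtinen's register games~\cite{Leh18} achieve $k=O(\log n)$ for games with $n$ vertices.
Parys~\cite{Par20} presented her construction as a separating automaton with a parity condition, and Daviaud, Jurdzi\'nski, and Thejaswini~\cite{DJT20} related it to trees of bounded Strahler number.

The known lower bound says little about such automata when $k$ is large.
One can compose an automaton having $N$ states with a separating safety automaton for $nN$ vertices and $k$ odd priorities.
For $h=n$ this gives $(nN)^{O(\log (k+2))}\ge n^{\Omega(\log n)}$, which forces $N$ to be superpolynomial only if $k=n^{o(1)}$.

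\vskip1em
This paper treats all values of $k$.
The notions used below are defined in the next two sections.

\begin{theorem}[the case $k=0$ is due to~\cite{CDFJLP19,CF18}]\label{thm:main}
For all $n,h\ge1$ and $0\le k\le h$, the following four numbers have a common value $S(n,h,k)$.
\begin{enumerate}
\item The least size of an $(n,h,k)$-universal tree
\item The least size of an $(n,h,k)$-universal graph
\item The least size of an $(n,h)$-separating parity automaton of index $k$
\item The least size of an $(n,h)$-separating Streett automaton with $k$ pairs
\end{enumerate}
\end{theorem}

Let $\Sdet(n,h,k)\ge S(n,h,k)$ be the third number restricted to deterministic automata.
To estimate both we assume $h\le n^2$, since a game with $n$ vertices has at most $n^2$ useful edges.

\begin{theorem}\label{thm:size}
Let $n\ge3$, $1\le h\le n^2$ and $0\le k\le h$. Put
\[
p=\frac{k+\ln n}{h+2\ln n},\qquad q=\frac{\ln n}{h+2\ln n},
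\]
and let $\alpha\ge1$ be the solution of $p^{1/\alpha}+q^{1/\alpha}=1$.
Then $S(n,h,k)$ and $\Sdet(n,h,k)$ are both
\[
n^{\alpha\,\pm\, O\left(\alpha/\sqrt{\ln (2\alpha)}\right)},
\]
with an absolute implied constant.
If $p\le q^{\varepsilon}$ for a fixed $\varepsilon>0$, they are both $n^{\alpha\pm O(1)}$.
\end{theorem}

For $k=0$ we have $\alpha=\log_2(2+h/\ln n)$, the known exponent for universal trees.

\begin{corollary}\label{cor}
Let $h=n$ tend to infinity and fix $0<c<1$. The following hold for both $S$ and $\Sdet$.
\begin{itemize}
\item For $k=\lfloor n^c\rfloor$ the size is $n^{(1+o(1))\log_\beta n}$, where $\beta>1$ solves $\beta=\beta^c+1$.
\item For $k=\lfloor cn\rfloor$ the size is $n^{(1+o(1))\ln n/\ln\ln n}$.
\item The size is polynomial in $n$ if and only if $n-k\le n^{1-\Omega(1)}$.
\end{itemize}
\end{corollary}

For safety automata, determinism costs no states at all~\cite{CDFJLP19,CF18}.
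This exact equality does not extend to every $k$.

\begin{theorem}\label{thm:det}
$S(3,15,10)\le 3<\Sdet(3,15,10)$.
\end{theorem}

Theorem~\ref{thm:size} does not give the size up to a polynomial factor in every range, for instance not for $k=h/2=n/2$; we leave this open.
As in~\cite{CF18}, our automata must reject every word violating the parity condition; see~\cite{CDFJLP19,KV19} for a weaker requirement.
Polynomial time algorithms for parity games have recently been announced (see~\cite{Com26} and its references).
Our results concern the size of automata and are independent of these algorithms.

\section{Universal graphs with outputs}

An $(n,h)$-graph has at most $n$ vertices, and edges $(x,i,y)$ labelled by priorities $i\in[0,2h]$, also called \emph{letters}.
Cycles need not be simple.
The set $\Parity$ consists of the infinite words whose largest letter occurring infinitely often is even.
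A graph \emph{satisfies parity} if the largest letter of each cycle is even.

A \emph{graph with outputs} of index $k$ has edges $(x,i,j,y)$, carrying a letter $i\in[0,2h]$ and an \emph{output} $j\in[0,2k]$.
It is \emph{sound} if each cycle whose largest output is even also has an even largest letter.
Sizes count vertices, and homomorphisms preserve edges together with their labels.

\begin{definition}
A graph with outputs $\U$ of index $k$ is $(n,h,k)$-\emph{universal} if it is sound and the edges of every $(n,h)$-graph satisfying parity can be given outputs so that
\begin{itemize}
\item the largest output of each cycle is even, and
\item the resulting graph maps homomorphically into $\U$.
\end{itemize}
\end{definition}

For $k=0$ this is the definition of~\cite{CF18} with $d=2h$, except that we allow the letter $2h$.
That letter is free: one can always add all edges with letter $2h$ and output $2k$.

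\section{Starred trees and separating automata}

\subsection*{Starred trees}

Trees are finite, rooted and ordered, with all leaves at the same depth.
Leaves are at level $0$, and the root of a tree of height $h$ is at level $h$.
The size $|t|$ is the number of leaves.
Each level is ordered from left to right, and $x[\ell]$ is the ancestor at level $\ell$ of a leaf $x$.
The graph $G(t)$ has the leaves of $t$ as vertices, and the edges
\[
(x,2\ell,y)\ \text{ if } x[\ell]\le y[\ell],\qquad\qquad (x,2\ell+1,y)\ \text{ if } x[\ell]<y[\ell].
\]
We use the classical theorem on progress measures~\cite{EJ91,Jur00}, in the form of~\cite[Theorem~2]{CF18}.

\begin{fact}\label{fact:pm}
The graphs $G(t)$ satisfy parity.
Every $(n,h)$-graph satisfying parity maps homomorphically into $G(t)$ for some tree $t$ of height $h$ and size at most $n$.
\end{fact}

A \emph{starred tree} is a tree in which some nodes other than the root carry a star.
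Its \emph{index} is the largest number of stars on a branch.
We write $\sigma(v)$ for the number of stars on the path from the root to $v$, including $v$.

An \emph{embedding} of a tree $t$ into a starred tree $T$ of the same height is a map $f$ on nodes which preserves the root and the child relation, such that for all siblings $u<u'$,
\[
f(u)<f(u'),\qquad\text{or}\qquad f(u)=f(u')\text{ and this node is starred.}
\]

\begin{definition}
An $(n,h,k)$-\emph{universal tree} is a starred tree of height $h$ and index at most $k$ into which every tree of height $h$ and size at most $n$ embeds.
\end{definition}

\subsection*{Separating automata}

A \emph{parity automaton of index $k$} is a graph with outputs of index $k$, whose vertices and edges are called states and transitions, together with a set of initial states.
A run is accepting if its outputs form a word of $\Parity$.
The automaton is deterministic if it has one initial state and at most one transition for each state and letter.

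A \emph{Streett automaton} has, instead of outputs, $k$ pairs $(R_c,F_c)$ of sets of transitions.
A run is accepting if for each $c$ it uses $R_c$ finitely often or $F_c$ infinitely often.

Consider the following game between a graph $G$ and an automaton $\A$.
Adam picks a vertex and Eve picks an initial state.
Then Adam builds a path edge by edge, and Eve answers each edge by extending her run with a transition reading the same letter.
She wins if she can always answer and her run, if infinite, is accepting.
We say that $\A$ \emph{follows} $G$ if she has a winning strategy.

\begin{definition}
An automaton is $(n,h)$-\emph{separating} if
\begin{itemize}
\item it follows every $(n,h)$-graph satisfying parity, and
\item it accepts only words of $\Parity$.
\end{itemize}
\end{definition}

These are, over the alphabet of priorities, the strong separators that Parys~\cite{Par20} calls suitable for parity games; see also the good for small games automata of~\cite{CF19}.
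By positional determinacy, the product with such an automaton preserves the winner of every game on an $(n,h)$-graph.
The first item is necessary for this, since Adam may own all the vertices.
For a deterministic automaton it just says that all infinite paths of these graphs are accepted (finite paths can be prolonged by adding loops labelled $0$).

For $k=0$ the definition of~\cite{CF18} asks only for acceptance, and gives the same least size because a deterministic automaton attains it.
For $k\ge1$ acceptance alone would be too weak, since a non-deterministic B\"uchi automaton with $O(h)$ states recognises $\Parity$.

\section{The equivalences}

We prove Theorem~\ref{thm:main} by a cycle of constructions, none of which increases the size.

\subsection*{From a universal tree to a universal graph}

Let $T$ be a starred tree of index at most $k$, and put $\rho(v)=k-\sigma(v)$.
The vertices of $\U(T)$ are the leaves of $T$.
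For each node $v$, say at level $\ell$, and each leaf $x$ below $v$, we add
\begin{itemize}
\item \emph{reset edges} $(x,2\ell,2\rho(v),y)$, for $y$ below $v$;
\item if $v$ is starred, \emph{star edges} $(x,i,2\rho(v)+1,y)$, for $y$ below $v$ and $i\le2\ell+1$;
\item \emph{forward edges} $(x,i,0,y)$, for $y[\ell]>v$ and $i\le 2\ell+1$.
\end{itemize}
All outputs lie in $[0,2k]$.
The \emph{grade} is $2\ell$ for a reset edge and $2\ell+1$ for the other two kinds.
If an edge arises in several ways, each use of it comes with a choice of one of them.

\begin{lemma}\label{lem:UT}
The graph $\U(T)$ is sound. If $T$ is $(n,h,k)$-universal, so is $\U(T)$.
\end{lemma}

\begin{proof}
Consider a cycle of $\U(T)$.
If its largest grade is even, then that grade is also its largest letter.
If its largest grade is $2\ell+1$, then none of its edges moves the ancestor at level $\ell$ to the left, so the cycle stays below one node $v$ of level $\ell$.
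An edge of grade $2\ell+1$ is then a star edge at $v$, and its odd output $2\rho(v)+1$ is the largest in the cycle.
This proves soundness.

By Fact~\ref{fact:pm}, for universality it suffices to treat $G(t)$ for a tree $t$ with an embedding $f$ into $T$.
We map vertices by $f$.
Let $(x,i,y)$ be an edge of $G(t)$.
If $i=2\ell$ and $x[\ell]=y[\ell]$, we send it to a reset edge at $f(x[\ell])$.
Otherwise there is a level $\ell\ge\lfloor i/2\rfloor$ at which $x[\ell]<y[\ell]$ are siblings, and we send it to a forward or star edge of grade $2\ell+1$.
Each edge inherits the output and the grade of its image.

A cycle of $G(t)$ with largest grade $2\ell$ or $2\ell+1$ stays below one node $u$ of level $\ell$, for the same reason as above.
So its largest grade is $2\ell$, and it has an output $2\rho(f(u))$.
This output is the largest, since a starred node $v$ strictly below $f(u)$ has $\rho(v)<\rho(f(u))$.
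\end{proof}

\subsection*{From a universal graph to a separating automaton}

Declare all vertices of a universal graph initial.
The transitions that a run uses infinitely often form a cycle, so by soundness only words of $\Parity$ are accepted.
Eve follows a graph by applying the homomorphism.

A parity automaton of index $k$ is in turn a Streett automaton with $k$ pairs: $R_c$ consists of the transitions with output $2c-1$, and $F_c$ of those with a larger output.

\subsection*{From a separating automaton to a universal tree}

We refine the decomposition into strongly connected components of~\cite{CDFJLP19}.
Let $\A$ be an $(n,h)$-separating Streett automaton with $k$ pairs, all of whose states are reachable.
A cycle is \emph{accepting} if repeating it forever satisfies the Streett condition. Its largest letter is then even.

A \emph{part} is a non-empty set of states with some of the transitions between them.
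For a part $X$ with letters in $[0,2\ell]$ we define a starred tree $T_\ell(X)$ of height $\ell$.
For $\ell=0$ it is a single node.
Otherwise, delete the transitions reading $2\ell$ and let $Y_1,\dots,Y_m$ be the strongly connected components, trivial ones included, in topological order.
Let $Y'_j$ have the states of $Y_j$ and the transitions lying on accepting cycles of $Y_j$.
Its letters are at most $2\ell-2$.
The subtrees below the root of $T_\ell(X)$ are
\[
T_{\ell-1}(Y'_1),\ \dots,\ T_{\ell-1}(Y'_m),
\]
and the root of the $j$th one is starred if $Y_j$ has a transition reading $2\ell-1$.

\begin{lemma}
The tree $T_h(\A)$ is $(n,h,k)$-universal and no larger than $\A$.
\end{lemma}

\begin{proof}
The leaves correspond to disjoint non-empty sets of states, which bounds the size.
If $Y_j$ produces a star, a cycle through all its transitions is not accepting.
So for some $c$ the part $Y_j$ meets $R_c$ and not $F_c$, and then $Y'_j$ does not meet $R_c$.
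Along a branch this happens at most once for each $c$, which bounds the index.

Say that a part $X$ \emph{handles} $t$ if Eve wins the game on $G(t)$ from some pair of a leaf and a state of $X$, using only transitions of $X$.
After any finite play consistent with a winning strategy, the rest of that strategy is winning.

We first note that if $Y_j$ handles a tree, so does $Y'_j$.
Indeed, fix a winning strategy in $Y_j$.
There is a finite play after which it uses only $Y'_j$.
Otherwise Adam could make it use a transition outside $Y'_j$ infinitely often, and that transition would lie on an accepting cycle of $Y_j$.

We now show by induction on $\ell$ that if $X$ handles a tree $t$ of height $\ell$, then $t$ embeds into $T_\ell(X)$.
The case $\ell=0$ is trivial.
Let $t_1,\dots,t_e$ be the subtrees below the root of $t$, and fix a winning strategy.
Adam moves to a leaf of $t_1$ with the letter $2\ell$.
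From then on he avoids this letter, so the number $j$ of Eve's component never decreases.
He plays inside $G(t_1)$ until it reaches a value $j_1$ that no continuation inside $G(t_1)$ increases.
He then moves to $t_2$ with the letter $2\ell-1$ and does the same, and so on.

This gives $j_1\le\dots\le j_e$ such that $Y_{j_a}$, and hence $Y'_{j_a}$, handles $t_a$.
If $j_a=j_{a+1}$, this component has a transition reading $2\ell-1$ and so produces a star.
The embeddings of the $t_a$ given by induction therefore combine into an embedding of $t$.
Finally, $\A$ handles all trees of height $h$ and size at most $n$.
\end{proof}

\section{The two lower bounds}

In this section and the next we use the assumptions and notation of Theorem~\ref{thm:size}, together with
\[
\lambda=\ln n,\qquad \theta=q^{1/\alpha},\qquad \eta=\ln(1/\theta),\qquad D=\lceil\lambda/\theta\rceil\le 2\lambda/\theta .
\]
Since $q\le p$ and $p+q\le1$, the number $\alpha\ge1$ is well defined and $\theta\le1/2$. Moreover
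\begin{equation}\label{eq:basic}
q=\theta^\alpha,\qquad e^{-2\alpha\theta}\le p=(1-\theta)^\alpha\le e^{-\alpha\theta},\qquad \alpha\eta=\ln(1/q)\le3\lambda .
\end{equation}
The role of $\theta$ is that hard trees divide their leaves in proportions roughly $1-\theta$ and $\theta$.
We need one argument for $\theta$ not too small, and another for small $\theta$.

Let $T$ be an $(n,h,k)$-universal tree of size $N$.

\subsection*{Choosing the levels one at a time}

\begin{lemma}\label{lem:low1}
$N\ge n^{\alpha-O(1/\theta^{2})}$.
\end{lemma}

\begin{proof}
We may assume $\alpha\ge3$.
Then $h+2\lambda=\lambda/q\ge4\lambda/\theta\ge 8\lambda$, so $h\ge 3\lambda/(4q)\ge D$.
Put $L=\lfloor h/D\rfloor$ and $C=16/\theta$.
We have $L\ge h/(2D)\ge 3/(Cq)$.

Give each node $v$ of $T$ the weight $\mu(v)=(1+q/p)^{\sigma(v)}$, and extend $\mu$ additively to sets.
As $kq/p\le\lambda$, the weight of a node lies in $[1,n]$.
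For a set $Z$ of nodes of one level below the root, let $Z^+$ be the set of their parents. Then
\begin{equation}\label{eq:drop}
\mu(Z)-\mu(Z^+)=\sum_{v\in Z^+}\big(\mu(\text{children of $v$ in $Z$})-\mu(v)\big).
\end{equation}
Each term is non-negative.
It is at least $\mu(v)$ if $v$ has two children in $Z$, and at least $\mu(v)q/p$ if $v$ has a starred child in $Z$.

For a tree $t$ of height $\ell$, let $Z(t)$ be the set of nodes of $T$ at level $\ell$ into whose subtree $t$ embeds.
To \emph{extend} $t$ is to put unary nodes above its root.
Each new node replaces $Z(t)$ by $Z(t)^+$, so $\mu(Z(t))$ does not increase.

We prove the following by induction on $j\in[0,D]$.
For every real $w$ with $\theta\le w\le(1-\theta)^{-j}$, there is a tree $t$ of height $jL$ with
\[
|t|\le w/\theta\qquad\text{and}\qquad \mu(Z(t))\le C^j\, nN\, w^{-\alpha}.
\]
If $w\le1$, a single branch will do.
Otherwise $j\ge1$. Let $t_1,t_2$ be the trees of height $(j-1)L$ obtained for $(1-\theta)w$ and $\theta w$.
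For $(j-1)L<\ell\le jL$, form $t^\ell$ by extending $t_1$ and $t_2$ to height $\ell-1$ and joining them under a new root.
Its size is at most $w/\theta$.

Let $Z_1^\ell$ and $Z^\ell$ be the sets of ancestors at level $\ell$ of $Z(t_1)$ and of $Z(t_1)\cup Z(t_2)$.
A node of $Z(t^\ell)$ has two children in $Z^{\ell-1}$ or a starred child in $Z_1^{\ell-1}$.
By~\eqref{eq:drop},
\[
\mu(Z(t^\ell))\le \big(\mu(Z^{\ell-1})-\mu(Z^\ell)\big)+\frac pq\big(\mu(Z_1^{\ell-1})-\mu(Z_1^\ell)\big).
\]
Summed over the $L$ values of $\ell$, the right-hand side is at most
\[
\mu(Z(t_1))+\mu(Z(t_2))+\frac pq\,\mu(Z(t_1))
\le C^{j-1}nNw^{-\alpha}\Big(\frac1p+\frac1q+\frac1q\Big)
\le L\,C^{j}nNw^{-\alpha}.
\]
So some $t^\ell$, extended to height $jL$, is as required.

Take $j=D$ and $w=\theta n$, and extend the resulting tree to height $h$.
It has at most $n$ leaves, so it embeds into $T$.
Hence $1\le C^DnN(\theta n)^{-\alpha}$, that is, $N\ge q\,n^{\alpha-1}C^{-D}$.
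Finally $q\ge n^{-3}$ and $C^D=n^{O(1/\theta^2)}$.
\end{proof}

\subsection*{Choosing the levels at random}

\begin{lemma}\label{lem:low2}
If $\theta\le1/20$, then $N\ge n^{\alpha-O(1+\alpha(\ln\eta)/\eta)}$.
\end{lemma}

\begin{proof}
We may assume $\alpha\ge2$ and $N\le n^\alpha$.
We use the standard heavy path decomposition: at each inner node of $T$ choose a child with the most leaves, and call the other children \emph{light}.
A branch has at most $\log_2N\le2\alpha\lambda$ light nodes. Put
\[
K=\lceil2\eta/\theta\rceil,\qquad r=\Big\lfloor\frac{\lambda}{\ln(e(K+1))}\Big\rfloor,\qquad s=Kr,\qquad m=s+r-1 .
\]
We claim that
\begin{equation}\label{eq:low2}
N\ge(4\alpha q)^{-r}/n .
\end{equation}
This is trivial for $r=0$, so let $r\ge1$.
We have $\binom{s+r}{r}\le(e(K+1))^r\le n$ and
$m\le(K+1)\lambda/\eta\le3\lambda/\theta\le\lambda(\theta^{-\alpha}-2)=h$.

For a set $I\subseteq[1,h]$ of $m$ levels we define a tree $t_I$ of height $h$, with nodes labelled by pairs.
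The root has label $(s,r)$.
A node whose level is in $I$ and whose label $(a,c)$ has $a,c>0$ has two children, labelled $(a-1,c)$ and $(a,c-1)$.
Every other inner node has one child, with the same label.
There are $\binom{s+r}r$ leaves, and the label of each has a zero.

Embed $t_I$ into $T$, and walk down $t_I$ as follows.
At a node with two children, take the first if its image is starred or light.
Otherwise take the second, whose image differs from that of the first and is therefore light.
Let $x$ be the image of the leaf reached.
Then $x[\ell-1]$ is starred or light for at least $s$ levels $\ell\in I$, or it is light for at least $r$ levels $\ell\in I$.

Such a leaf exists for every $I$.
Choose $I$ uniformly at random and take a union bound over the leaves of $T$.
With $p'=(k+2\alpha\lambda)/h$ and $q'=2\alpha\lambda/h$ we get
\[
1\le N\left(\binom ms (p')^s+\binom mr(q')^r\right)\le Nn\max\big((p')^s,(q')^r\big),
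\]
because $\binom ms+\binom mr=\binom{s+r}r$.
Now $q\le\theta^2$ and $q/p\le(2\theta)^\alpha\le4\theta^2$, so $q'\le4\alpha q$ and
\[
p'\le\frac{p+2\alpha q}{1-2q}\le\exp(-\alpha\theta+8\alpha\theta^2+4\theta^2)\le e^{-\alpha\theta/2}.
\]
Thus $(p')^s\le e^{-\alpha\eta r}=q^r$, which proves~\eqref{eq:low2}.

Taking logarithms gives $\ln N\ge r\alpha\eta-r\ln(4\alpha)-\lambda$.
The lemma follows from $\lambda/(\eta+O(\ln\eta))-1\le r\le\lambda/\eta$ and $\alpha\eta\le3\lambda$.
\end{proof}

\section{The two deterministic constructions}

\subsection*{From a starred tree to a deterministic automaton}

For a starred tree $T$ we keep only some edges of $\U(T)$, obtaining a deterministic automaton $\D(T)$.
Its initial state is the leftmost leaf. From a leaf $x$,
\begin{itemize}
\item on $2i$ it takes the reset edge to the leftmost leaf below $x[i]$;
\item on $2i+1$, if $x[i]$ is starred, it takes the star edge at $x[i]$ to the leftmost leaf below $x[i]$;
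\item on $2i+1$, if $x[i]$ is not starred, it takes the forward edge to the leftmost leaf below the next node of level $i$, and is stuck if there is no such node.
\end{itemize}

Let $T$ have height $\ell$.
A finite word over $[0,2\ell]$, or a path labelled by it, \emph{exhausts} $T$ if $\D(T)$ gets stuck exactly at its last letter.
In this section all paths are taken in graphs satisfying parity.
For a real $m$, we say that $T$ is \emph{$m$-safe} if every path exhausting $T$ visits more than $m$ distinct vertices.
By Fact~\ref{fact:pm}, it is equivalent that no path of any $G(t)$, with $t$ of height $\ell$ and $|t|\le m$, exhausts $T$.

Every tree is $m$-safe for $m<2$, since an edge with an odd letter is not a loop.
A \emph{full branch}, meaning a single branch with all nodes below the root starred, is never exhausted.
A \emph{plain branch} is a single branch without stars.

\begin{lemma}\label{lem:safe}
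If $T$ has height $h$ and index at most $k$, and is $n$-safe, then $\D(T)$ is $(n,h)$-separating. Hence $\Sdet(n,h,k)\le|T|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:UT}, only words of $\Parity$ are accepted.
On an infinite path of an $(n,h)$-graph satisfying parity the run is never stuck.
Let $2\ell$ be the largest letter read infinitely often.
From some point on, the ancestor at level $\ell$ of the state never moves left, so it stabilises at a node $v$.
The largest output seen infinitely often is then $2\rho(v)$.
\end{proof}

\subsection*{Combs and cuts}

We use three operations on starred trees of height $\ell$.
The tree $[T]$ has a new root above the old one, and no new star.
The tree $T^{*b}$ has $b$ unary nodes above the old root, with new stars at the levels $\ell,\dots,\ell+b-1$.
The tree $T_1\cdots T_c$ is obtained by placing the trees side by side and merging their roots; for $\ell=0$ it is a single node.

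\begin{fact}\label{fact:ops}
Let $T,T_1,\dots,T_c$ have height $\ell$.
\begin{itemize}
\item If $w$ exhausts $[T]$, then $w$ ends with $2\ell+1$ or a suffix of $w$ exhausts $T$.
\item If $w$ exhausts $T^{*b}$, then a suffix of $w$ exhausts $T$.
\item If $w$ exhausts $T_1\cdots T_c$, then $w$ has a suffix $w_1\cdots w_c$ without the letter $2\ell$ in which each $w_i$ exhausts $T_i$.
\end{itemize}
\end{fact}

\begin{proof}
Take the longest suffix with letters at most $2\ell$ in the first two cases, and at most $2\ell-1$ in the third.
Unless we are in the first case and $w$ ends with $2\ell+1$, this suffix is non-empty and is read from the leftmost leaf.
In the third case, the run passes to the leftmost leaf of $T_{i+1}$ exactly when $\D(T_i)$ would get stuck.
\end{proof}

For $X,Y$ of height $\ell$ we define the \emph{comb} of height $\ell+b$ by
\[
\Comb_0(X,Y)=X,\qquad \Comb_b(X,Y)=Y^{*b}\ [\Comb_{b-1}(X,Y)]\ Y^{*b}.
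\]
The arrangement of a large tree between two small ones comes from the trees of~\cite{JL17}.
The comb contains one copy of $X$, with no new star on its branches, and $2b$ copies of $Y$, with at most $b$ new stars on their branches.

A \emph{$\tau$-cut} with letter $a$ is a path $\pi\,e\,\pi'$, where $e$ is an edge with odd letter $a$, and each of $\pi$ and $\pi'$ has letters at most $a$ and visits more than $\tau$ vertices.

\begin{lemma}\label{lem:comb}
Let $X,Y$ have height $\ell$, and let $Y$ be $\tau$-safe.
A path exhausting $\Comb_b(X,Y)$ has a factor that exhausts $X$ or is a $\tau$-cut with letter larger than $2\ell$.
\end{lemma}

\begin{proof}
We use induction on $b$, the case $b=0$ being trivial.
Let $a=2(\ell+b)-1$.
By Fact~\ref{fact:ops} the path has a suffix $\pi_1\pi_2\pi_3$ with letters at most $a$, where $\pi_1$ and $\pi_3$ have suffixes exhausting $Y$, and $\pi_2$ exhausts $[\Comb_{b-1}(X,Y)]$.
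If $\pi_2$ ends with $a$, then $\pi_1\pi_2\pi_3$ is a $\tau$-cut.
Otherwise a suffix of $\pi_2$ exhausts $\Comb_{b-1}(X,Y)$, and the induction hypothesis applies.
\end{proof}

In $G(t)$, call \emph{gap} the space between two consecutive leaves.
The gap of a cut with $e=(x,2i+1,y)$ is the one just after the last leaf below $x[i]$.
No edge with letter at most $2i+1$ crosses this gap from right to left.
In particular $\pi$ lies on its left and $\pi'$ on its right.

\subsection*{Using one cut}

\begin{lemma}\label{lem:onecut}
Let $X,Y,W$ have height $\ell$ and be respectively $m$-safe, $\theta m$-safe and $(1-\theta)m$-safe.
Then $\Comb_b(X,Y)\,(WWW)^{*b}$ is $m$-safe for every $b\ge1$.
\end{lemma}

\begin{proof}
Suppose that a path of $G(t)$ with $|t|\le m$ exhausts this tree.
No factor exhausts $X$, so by Fact~\ref{fact:ops} and Lemma~\ref{lem:comb} the path contains a $\theta m$-cut with letter larger than $2\ell$.
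Each node of $t$ at level $\ell$ lies on one side of its gap, so it has fewer than $(1-\theta)m$ leaves.

Choose a node at level $\ell$ with at most $m/2$ leaves on each side of it.
It divides the leaves of $t$ into three intervals, each of size at most $(1-\theta)m$.
An edge with letter at most $2\ell$ never goes to an earlier interval.
By Fact~\ref{fact:ops} the path has three consecutive factors exhausting $W$.
Each of them must pass to a later interval, which is impossible.
\end{proof}

\begin{lemma}\label{lem:up1}
$\Sdet(n,h,k)\le n^{\alpha+O(1/\theta)}$.
\end{lemma}

\begin{proof}
Suppose first that $k\le D$.
With $g=\lceil\log_2n\rceil+1$, there is a deterministic $(n,h)$-separating automaton of index $0$ and size at most $2n\binom{h+g}{g}$~\cite{JL17,CDFJLP19}.
This is at most $2n(e/q)^g=n^{\log_2(1/q)+O(1)}$.
It suffices, because $2^{-\alpha}\le p\le3q/\theta$.

Now let $k>D$ and $b=\lfloor k/(D+1)\rfloor$.
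We define trees $A(\ell,m)$ of height $\ell$.
If $m<2$, take a plain branch.
If $m\ge2$ and $\ell<b$, take a full branch.
Otherwise take $\Comb_b(X,Y)\,(WWW)^{*b}$ with
\[
X=A(\ell-b,m),\qquad Y=A(\ell-b,\theta m),\qquad W=A(\ell-b,(1-\theta)m).
\]
By Lemma~\ref{lem:onecut}, $A(\ell,m)$ is $m$-safe.

A leaf of $A(h,n)$ comes from a sequence of recursive calls, which we write as a word over $\set{X,Y,W}$.
Since $(1-\theta)^Dn\le1$, at most $D$ calls are to $Y$ or $W$.
So the index is at most $(D+1)b\le k$.

These words have length at most $h/b$, and none is a prefix of another.
Hence at most $(h/b)^{s+r}/(s!\,r!)$ of them have $s$ letters $W$ and $r$ letters $Y$.
Each such word accounts for at most $3^s(2b)^r$ leaves.
It satisfies $(1-\theta)^s\theta^rn\ge\theta$, that is, $p^sq^rn^\alpha/q\ge1$. Therefore
\[
|A(h,n)|\le\frac{n^\alpha}q\sum_{s,r\ge0}\frac{(3hp/b)^s}{s!}\,\frac{(2hq)^r}{r!}=\frac{n^\alpha}{q}\exp(3hp/b+2hq).
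\]
We have $hq\le\lambda$ and $hp/b\le2k/b\le4(D+1)=O(\lambda/\theta)$.
Lemma~\ref{lem:safe} concludes.
\end{proof}

\subsection*{Using a chain of cuts}

When $\theta$ is small, three copies of $W$ are too expensive.
We use a single copy and count cuts instead.
Every path \emph{has a $\tau$-chain} of length $0$.
A path has a $\tau$-chain of length $c+1$ if it contains a $\tau$-cut, say with letter $a$, and after it a factor with letters smaller than $a$ that has a $\tau$-chain of length $c$.

\begin{lemma}\label{lem:chain}
Let $M,\tau$ be positive integers and $|t|\le M\tau$.
No path of $G(t)$ has a $\tau$-chain of length $2M+1$.
\end{lemma}

\begin{proof}
Divide the gaps into at most $M$ groups of at most $\tau$ consecutive gaps.
Three cuts of such a chain would have their gaps in the same group.
Let the first of them have gap $\gamma$ and letter $a$.
Each of the other two visits more than $\tau$ leaves on each side of its own gap, so it visits a leaf on the left of $\gamma$ and later one on the right of $\gamma$.
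The path therefore crosses $\gamma$ from right to left within the factor containing these two cuts.
That factor has letters smaller than $a$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:up2}
There is a constant $0<\theta_0\le1/20$ such that $\theta\le\theta_0$ implies
$\Sdet(n,h,k)\le n^{\alpha+O(1+\alpha(\ln\eta)/\eta)}$.
\end{lemma}

\begin{proof}
For $k=h$ a full branch suffices, so let $k<h$. Put
\[
M=\lceil1/(\theta\eta)\rceil,\qquad K=2M+1,\qquad r=\lceil\lambda/\ln M\rceil,\qquad R=Kr .
\]
Then $M^r\ge n$ and $\eta-\ln\eta\le\ln M\le\eta$.
As $\eta\le3\lambda$, we have $r=O(\lambda/\eta)$ and $R=O(r/(\theta\eta))=O(\lambda/(\theta\eta^2))$.
On the other hand $k=\lambda(p/q-1)\ge\lambda(1/\theta-2)$.
For $\theta_0$ small enough this gives $k\ge\lambda$ and $k\ge R+1$. Put
\[
b=\lfloor k/(R+1)\rfloor,\qquad J=\lceil(h-k)/b\rceil .
\]
Then $h-Jb\le k$ and $(J+R)b\le h$.

\vskip.5em
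\emph{The construction.}
We define trees $B(\ell,i,c,j)$ of height $\ell$, for integers $i,j\ge0$ and $0\le c\le K$ such that $c=K$ if $i=0$, and
\[
\ell\ge\big(j+c+K(i-1)\big)\,b .
\]
If $j=0$, take a full branch.
If $j>0$ and one of $i,c$ is zero, take a plain branch.
Otherwise take $\Comb_b(X,Y)\,W^{*b}$ with
\[
X=B(\ell-b,i,c,j-1),\quad Y=B(\ell-b,i-1,K,j),\quad W=B(\ell-b,i,c-1,j).
\]
The three calls satisfy the conditions on the parameters.
By induction the index is at most $\ell-jb$.

We prove two properties together, by induction on $\ell$.
\begin{enumerate}
\item If $i\ge1$, every path exhausting $B(\ell,i,c,j)$ has an $M^{i-1}$-chain of length $c$.
\item The tree $B(\ell,i,K,j)$ is $M^i$-safe.
\end{enumerate}
The first is trivial if $j=0$ or $c=0$.
Otherwise the path has a factor exhausting the comb, and after it a factor exhausting $W$.
If some factor exhausts $X$, the induction hypothesis gives the chain.
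If not, since $Y$ is $M^{i-1}$-safe, Lemma~\ref{lem:comb} gives an $M^{i-1}$-cut with letter larger than $2(\ell-b)$ inside the first factor.
The factor exhausting $W$ has letters at most $2(\ell-b)$ and a chain of length $c-1$, which completes a chain of length $c$.
The second property is trivial for $i=0$, and otherwise follows from the first and Lemma~\ref{lem:chain}.

Thus $B=B(h,r,K,J)$ is $n$-safe and has index at most $k$.

\vskip.5em
\emph{The size.}
A sequence of recursive calls has at most $J$ letters $X$ and at most $R$ other letters, of which at most $r$ are $Y$.
It accounts for at most $(2b)^r$ leaves.
Append letters $X$ and $W$ so that there are exactly $J$ letters $X$ and $R$ others.
This is injective, as no sequence is a prefix of another.
Using $Rb\le h$ and $r\ge\lambda/\eta$, we get
\[
|B|\le\binom{J+R}{R}\Big(\frac{eR}r\Big)^r(2b)^r\le\binom{J+R}R\Big(\frac{2e\eta}q\Big)^r .
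\]
By the binomial theorem,
\[
\binom{J+R}R\le(R+1)\binom{J-1+R}R\le(R+1)\,p^{-R}(1-p)^{-(J-1)} .
\]
Also $J-1\le(h-k)/b\le4R(h-k)/k\le8R(1-p)/p$, using $k\ge\lambda$.
Together with~\eqref{eq:basic} and $R+1\le n^2$ this yields
\[
\ln\binom{J+R}R\le2\lambda+2R\alpha\theta+8Rz,\qquad\text{where } z=\frac{1-p}p\ln\frac1{1-p}.
\]
If $\alpha\theta\ge1$, we use $z\le1\le\alpha\theta$.
Otherwise $1/p\le e^2$ and $\theta\le1-p\le2\alpha\theta$, so $z\le2e^2\alpha\theta\eta$.
In both cases $\ln\binom{J+R}R=O(\lambda+R\alpha\theta\eta)=O(\lambda+\alpha r)$. Altogether
\[
\ln|B|\le r\alpha\eta+r\ln(2e\eta)+O(\lambda+\alpha r)= r\alpha\eta+O(\lambda+\alpha\lambda/\eta).
\]
Finally $r\alpha\eta\le\alpha\lambda\eta/(\eta-\ln\eta)+3\lambda$, and Lemma~\ref{lem:safe} concludes.
\end{proof}

\subsection*{Putting the bounds together}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
By Theorem~\ref{thm:main}, the lower bounds on trees apply to $S$, and hence to $\Sdet$.
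If $\theta>\theta_0$ or $1/\theta\le\alpha^{1/4}$, Lemmas~\ref{lem:low1} and~\ref{lem:up1} give the exponent $\alpha\pm O(\sqrt\alpha)$.
Otherwise $\eta=\Omega(\ln(2\alpha))$, and Lemmas~\ref{lem:low2} and~\ref{lem:up2} give the stated error, since $(\ln\eta)/\eta\le1/\sqrt\eta$.
If $p\le q^\varepsilon$, then $1/2\le1-\theta\le\theta^\varepsilon$.
So $1/\theta\le2^{1/\varepsilon}$, and the error in Lemmas~\ref{lem:low1} and~\ref{lem:up1} is bounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $q=n^{-1+o(1)}$.
In the first case $p=n^{c-1+o(1)}$, so the equation defining $\alpha$ shows that $n^{1/\alpha}$ tends to $\beta$.
In the second case $p\to c$, so $\alpha\to\infty$ and $\theta=1-p^{1/\alpha}=\Theta(1/\alpha)$.
Then~\eqref{eq:basic} gives $\alpha\ln\alpha=(1+o(1))\ln n$.

For the third item, the size is polynomial exactly when $\alpha$ is bounded.
For $A\ge1$, the inequality $\alpha\le A$ is equivalent to $1-p^{1/A}\le q^{1/A}$, and we have $(1-p)/A\le1-p^{1/A}\le1-p$.
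So $\alpha$ is bounded if and only if $1-p\le n^{-\Omega(1)}$, that is, $n-k\le n^{1-\Omega(1)}$.
\end{proof}

\section{The cost of determinism}

We finish with the proof of Theorem~\ref{thm:det}.
For the upper bound, divide the levels $0,\dots,14$ into three blocks of five.
Attach three branches to a root, the $i$th being starred at all levels outside the $i$th block.
A tree with at most three leaves has siblings on at most two levels, so it embeds into one of these branches.
Hence $S(3,15,10)\le3$.

Suppose now that $\A$ is a deterministic $(3,15)$-separating automaton of index $10$ with three states; if it has fewer, add isolated ones.
Call $\ell\in[1,15]$ \emph{good} for a state $s$ if some reachable accepting cycle through $s$ has largest letter $2\ell$ and also reads $2\ell-1$.
The next lemma counts nested cycles of alternating acceptance, in the manner of Wagner~\cite{Wag79}.

\begin{lemma}
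At most $12$ values are good for a given state.
\end{lemma}

\begin{proof}
We may assume that the state $s$ is reachable.
For $\ell\in[0,15]$, let $C_\ell$ be the union of the accepting cycles through $s$ with letters at most $2\ell$.
Let $Q_\ell$ consist of its states and $s$.
Let $m_\ell$ be its largest output, or $0$ if it is empty.
The $m_\ell$ form a non-decreasing sequence of even numbers in $[0,20]$, and $Q_\ell\neq Q_{\ell-1}$ for at most two values of $\ell$.

Suppose that $\ell$ is good and $Q_\ell=Q_{\ell-1}$.
Adding to $C_{\ell-1}$ a transition of $C_\ell$ that reads $2\ell-1$ gives a cycle with an odd largest letter, which is not accepting.
So the output of this transition is odd and exceeds $m_{\ell-1}$.
Hence $m_\ell>m_{\ell-1}$, which happens at most ten times.
\end{proof}

We can therefore name the states $s_1,s_2,s_3$ and choose $\ell_1<\ell_2<\ell_3$ so that $\ell_i$ is not good for $s_i$.
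Write $o_i=2\ell_i-1$ and $e_i=2\ell_i$. Then
\begin{quote}
$(*)$ if an accepted word has infinitely many $o_i$ and $e_i$, and finitely many larger letters, its run visits $s_i$ finitely often.
\end{quote}
For $i=1,2$, let $G_i=G(t)$ for the tree $t$ with leaves $a<b<c$ in which the lowest common ancestor of $a,b$ is at level $\ell_3$ and that of $b,c$ is at level $\ell_i$.

The words $u=e_3o_3$ and $z=o_1e_1e_2o_2e_2$ label cycles on $b$ in $G_2$, so all words of $\set{u,z}^\omega$ are accepted.
For some $w\in\set{u,z}^*$ the run on $wz^\omega$ avoids $s_3$ after $w$.
Otherwise we could build a word of $(z^*u)^\omega$ whose run visits $s_3$ infinitely often, contradicting $(*)$.
By $(*)$ the run on $wz^\omega$ eventually avoids $s_2$ as well.
So it ends up staying in $s_1$, which must have loops reading $o_1$ and $e_1$.

Every finite path of $G_1$ can be prolonged by a path labelled $(e_1o_1)^\omega$.
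By $(*)$, no finite path of $G_1$ leads $\A$ to $s_1$.

The word $v=o_3e_3o_2e_2e_3$ labels a cycle on $a$ in both $G_1$ and $G_2$.
The run on $v^\omega$ thus avoids $s_1$, and by $(*)$ it eventually avoids $s_3$.
So it ends up staying in $s_2$, which must have loops reading $o_2$ and $e_2$.
For large $j$, the word $v^j(e_2o_2)^\omega$ labels a path of $G_2$ and its run stays in $s_2$ after $v^j$.
This contradicts $(*)$ and proves Theorem~\ref{thm:det}.

\end{document}
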